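# Koszul purity for Frobenius kernels at all weights, from the character formula on one gallery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p>h$. Parshall and Scott proved a Koszul-type purity theorem for simple $G_1$-modules of regular highest weight, assuming Lusztig's character formula on an order ideal. We prove it for all weights, assuming the formula only along one gallery of alcoves for each module, and we prove a converse. To do so we show that every block of the small quantum group has an integral Koszul grading for which all baby Verma modules are linear. This answers the three questions that end their paper. We also remove the "fairly large prime" hypothesis from their relative Q-Koszulity theorem.

## 1. Introduction

Let $G$ be a simple, simply connected group over an algebraically closed field $k$ of characteristic $p$. **Throughout, $p>h$**, the Coxeter number. Let $\mathcal O$ be a complete discrete valuation ring with residue field $k$, fraction field $\mathbb K$ of characteristic $0$, and uniformizer $\pi=\zeta-1$, where $\zeta$ is a primitive $p$th root of unity. Let $u_{\mathcal O}$ be the usual integral form of the small quantum group $u_{\mathbb K}$. Its reduction $u_k$ is the restricted enveloping algebra of $G$.

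A restricted weight $\lambda$ *satisfies the Lusztig character formula* (LCF) if the simple modules $L(\lambda)=L_k(\lambda)$ and $L_{\mathbb K}(\lambda)$ have the same dimension. Equivalently, a lattice in $L_{\mathbb K}(\lambda)$ has simple reduction. For regular $\lambda$ this depends only on the alcove of $\lambda$.

For graded modules put $Y\langle r\rangle_i=Y_{i-r}$, and write $\operatorname{ext}$ for graded extension groups. Simple modules are placed in degree $0$. A pair $(Y,Y')$ is **pure** if
$$\operatorname{ext}^n(Y,Y'\langle r\rangle)\ne0\ \Longrightarrow\ n=r .$$

### Previous results

- Andersen, Jantzen and Soergel [AJS] proved that the regular blocks of $u_{\mathbb K}$ are Koszul. So are those of $u_k$ if the LCF holds for all restricted weights. That assumption can fail for $p>h$, by Williamson [W].
- Riche [R] proved that all blocks of $u_k$ are Koszul for $p\gg0$. His proof needs the full LCF. Abe and Kaneda [AbK] deduced the Loewy structure of singular baby Verma modules. Towers [To] proved linearity of singular baby Verma modules for restricted $\mathfrak{sl}_3$.
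- Parshall and Scott graded the regular blocks of $u_{\mathcal O}$. Their main theorem [PS, Thm. 5.2] says that $(L(\lambda),L(\lambda'))$ is pure if $\lambda,\lambda'$ lie in a stable ideal $\Gamma$ of *regular* weights on which the LCF holds. They deduced that the forced graded algebra $\widetilde{\rm gr}A_\Gamma$ is standard Q-Koszul if $p>6a(\Gamma)+3h-4$, where $a(\Gamma)$ is the number of alcoves meeting $\Gamma$ [PS, Thm. 6.2].
- Good filtrations on $G_1$-extension groups between simple modules were obtained in [PS2] for regular weights, assuming $p\ge2h-2$ and the full LCF.
- Ko [Ko] computed extensions in singular blocks of the *big* quantum group, assuming the Kazhdan–Lusztig equivalence.

### New results

**Theorem A.** *The grading on the regular blocks extends to a non-negative grading on all of $u_{\mathcal O}$, compatible with weights, for which $u_{\mathbb K}$ is Koszul. For every weight $\gamma$, the baby Verma module $Z(\gamma)$ and its dual $Z'(\gamma)$ have graded $\mathcal O$-forms. Over $\mathbb K$, the pairs $(Z(\gamma),L)$ and $(L,Z'(\gamma))$ are pure for every simple $L$.*

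This answers Questions 7.1, 7.2 and 7.3 of [PS]. I know of no earlier solution. From now on $u_k$ carries the reduction of this grading.

Let $C$ be the bottom dominant alcove. A restricted weight, regular or singular, lies in the upper closure of a unique alcove $A$. Call the weight **accessible** if the LCF holds for the alcoves of *at least one* minimal gallery from $C$ to $A$.

**Theorem B (main theorem).**

(a) *Let $\lambda,\lambda'$ be accessible and let $\gamma$ be any weight. Then $\lambda$ satisfies the LCF, and the pairs*
$$(L(\lambda),L(\lambda')),\qquad (Z_k(\gamma),L(\lambda)),\qquad (L(\lambda),Z'_k(\gamma))$$
*are pure over $u_k$.*

(b) *An arbitrary restricted weight $\lambda$ satisfies the LCF if and only if $\operatorname{ext}^2_{u_k}(L(\lambda),L(\lambda))=0$.*

Under the hypotheses of [PS, Thm. 5.2], every restricted weight of $\Gamma$ is accessible, so (a) contains that theorem. It also covers singular weights and needs far fewer characters. For the top restricted alcove of $SL_n$, the ideal hypothesis involves all $(n-1)!$ restricted alcoves, whereas a minimal gallery has $\binom n3+1$.

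Parts (a) and (b) immediately give an equivalence.

**Corollary.** *Take any union of minimal galleries from $C$ to restricted alcoves, and let $\Gamma$ be the set of weights in the upper closures of its alcoves. Then all pairs $(L(\lambda),L(\lambda'))$ with $\lambda,\lambda'\in\Gamma$ are pure if and only if the LCF holds on $\Gamma$. In particular, the grading on $u_k$ is Koszul if and only if the LCF holds for all restricted weights.*

I do not know whether the LCF at $\lambda$ and $\lambda'$ alone suffices in (a).

For a dominant weight $\sigma=\lambda+p\nu$ with $\lambda$ restricted, put $\Delta^p(\sigma)=L(\lambda)\otimes\Delta(\nu)^{[1]}$ and $\nabla_p(\sigma)=L(\lambda)\otimes\nabla(\nu)^{[1]}$. Let $U_\zeta$ be Lusztig's quantum group over $\mathbb K$.

**Theorem C.** *Let $\sigma,\sigma'$ be dominant weights with accessible restricted parts $\lambda,\lambda'$. Let $\gamma$ be dominant and $n\ge0$.*

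(a) *The $G$-modules $\operatorname{Ext}^n_{G_1}(L(\lambda),\nabla(\gamma))^{[-1]}$ and $\operatorname{Ext}^n_{G_1}(L(\lambda),L(\lambda'))^{[-1]}$ have good filtrations.*

(b) *We have*
$$\dim\operatorname{Ext}^n_G(\Delta^p(\sigma),\nabla(\gamma))=\dim\operatorname{Ext}^n_{U_\zeta}(L_\zeta(\sigma),\nabla_\zeta(\gamma)),$$
$$\dim\operatorname{Ext}^n_G(\Delta^p(\sigma),\nabla_p(\sigma'))=\dim\operatorname{Ext}^n_{U_\zeta}(L_\zeta(\sigma),L_\zeta(\sigma')).$$

(c) *Let $p\ge2h-2$, and let $\Gamma$ be a finite stable ideal of regular dominant weights on which the LCF holds. Then $\widetilde{\rm gr}A_\Gamma$ is standard Q-Koszul. That is, [PS, Thm. 6.2] holds with $p\ge 2h-2$ in place of $p>6a(\Gamma)+3h-4$.*

**Method.** There are two main tools. The first realizes each singular block, over $\mathcal O$, as the invariants of a reflection group acting on an endomorphism ring in the principal block (§3). It is modelled on Soergel's Endomorphismensatz and uses a quantum form of Bernstein's trace formula [Be]. The second is a bound of Auslander–Buchsbaum type, proved with Carlson's cone construction (§4). It involves only one simple module, so it applies even when $u_k$ is not Koszul. The parity and wall-crossing arguments follow Vogan, Andersen and Cline–Parshall–Scott [CPS]. Lemma 2 is the lifting argument of [PS].

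## 2. Background

### Notation

Let $X$ be the weight lattice, $\Phi$ the root system, $W$ the Weyl group, and $N=|\Phi^+|$. The groups $W_p=W\ltimes p\mathbb Z\Phi\subset\widetilde W=W\ltimes pX$ act by the dot action. Since $p>h$, the prime $p$ divides neither $|W|$ nor $[X:\mathbb Z\Phi]$.

The letter $\mathbb F$ denotes $\mathbb K$ or $k$. Over $\mathbb K$, $\mathcal O$ or $k$, let $\mathcal C$ be the category of finitely generated $X$-graded $u$-modules on which the Cartan part acts according to the grading. Over $k$ these are the $G_1T$-modules. Unadorned Hom and Ext are taken over $u$, so that
$$\operatorname{Ext}^n(Y,Y')=\bigoplus_{\nu\in X}\operatorname{Ext}^n_{\mathcal C}(Y\otimes p\nu,Y').\tag{2.1}$$

Over $\mathbb F$, the category $\mathcal C$ has a duality that fixes the simple objects $L(\gamma)$ and exchanges $Z(\gamma)$ and $Z'(\gamma)$. We have $\operatorname{Ext}^{>0}(Z(\gamma),Z'(\gamma'))=0$. The projective cover $P(\gamma)$ is injective, has socle $L(\gamma)$, and has a $Z$-filtration. Over $\mathcal O$, the module $P(\gamma)$ is the lift of $P_k(\gamma)$, and it too has a $Z$-filtration.

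Let $\ell(\gamma)$ be the signed number of hyperplanes separating $C$ from the alcove whose upper closure contains $\gamma$. Then $\ell(\gamma+p\nu)=\ell(\gamma)+\langle\nu,2\rho^\vee\rangle$, and the last term is even for $\nu\in\mathbb Z\Phi$.

For $w\in\widetilde W$ write $L_w,Z_w,Z'_w,P_w$ and $\ell(w)$ for the data attached to $w\cdot0$. By strong linkage, every composition factor $L_{w'}$ of $\operatorname{rad}Z_w$ has $\ell(w')<\ell(w)$.

For $\mu\in X\cap\overline C$, let $\mathfrak a^\mu$ be the direct factor of $u$ belonging to the orbit $\widetilde W\cdot\mu$. Let $W_\mu$ be the stabilizer of $\mu$ in $W_p$, which is also its stabilizer in $\widetilde W$. We identify it with its image in $W$. It is a reflection group; let $N_\mu$ be its number of reflections and $|x|$ its Coxeter length.

Call $y\in\widetilde W$ *minimal* (for $\mu$) if $y\cdot\mu$ lies in the upper closure of $y\cdot C$. Each coset in $\widetilde W/W_\mu$ has one minimal element $y$, and $\ell(yx)=\ell(y)+|x|$ for $x\in W_\mu$.

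### Results we quote

**(T) Translation** [J, II.7.7, II.9.22, II.11.10], [AJS, §7]. Let $V$ be the Weyl module with extreme weight $-\mu$. The weights $\nu$ of $V$ with $\mu+\nu\in\widetilde W\cdot0$ are those with $\mu+\nu\in W_\mu\cdot0$, and they have multiplicity one.

Tensoring with $V^*$ or $V$ and projecting gives exact biadjoint functors $\mathcal T$, from $\mathfrak a^0$-modules to $\mathfrak a^\mu$-modules, and $\mathcal T^*$ in the other direction. They commute with base change and, over $\mathbb F$, with duality. For minimal $y$ and $x\in W_\mu$:

- $\mathcal TZ_{yx}=Z(y\cdot\mu)$ and $\mathcal T^*P(y\cdot\mu)=P_y$.
- $\mathcal T^*Z(y\cdot\mu)$ has a filtration with sections $Z_{yx}$, one for each $x\in W_\mu$.
- Over $\mathbb F$, $\mathcal TL_y=L(y\cdot\mu)$, and $\mathcal TL_{yx}=0$ for $x\ne1$.

**(R) Regular blocks.** The regular blocks of $u_{\mathcal O}$ have a non-negative grading, compatible with weights, which is Koszul over $\mathbb K$ [PS, Thm. 2.2]. Over $\mathbb K$, grade $Z_w$ and $P_w$ with their heads in degree $0$. Then:

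- **(R1)** $(Z_w,L)$ is pure for every simple $L$.
- **(R2)** $Z_w$ lives in degrees $0,\dots,N$, and the socle of $P_w$ is in degree $2N$.
- **(R3)** $(P_y:Z_w\langle j\rangle)=[Z_w:L_y\langle j\rangle]$, and this vanishes for $j>\ell(w)-\ell(y)$.

See [AJS, 18.17–18.19], where the graded multiplicities are identified with coefficients of Lusztig's periodic polynomials. The Loewy lengths that these polynomials determine are in [AK]; see also [AbK, §2].

**(H) Cohomology** ([J, II.12], [NPV] over $k$; [GK], [BNPP] over $\mathbb K$). The ring $H=H^*(u_{\mathbb F},\mathbb F)$ is the coordinate ring of the nilpotent cone, generated in degree $2$. It acts on extension groups through Hochschild cohomology, and each $\operatorname{Ext}^*(Y,Y')$ is a finite $H$-module. Restriction to a Borel part of $u_{\mathbb F}$ is restriction of functions to a nilradical $\mathfrak n$. The Weyl modules with highest weight in $\widetilde W\cdot\mu$ are all supported on one nilpotent orbit closure, of dimension $2N-2N_\mu$.

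By induction on the highest weight, every simple $\mathfrak a^\mu_{\mathbb F}$-module $L$ is supported in that orbit closure. By Frobenius reciprocity, the action of $H$ on $\operatorname{Ext}^*(Z(\gamma),L)$ factors through $\mathbb F[\mathfrak n]$. A nilpotent orbit meets $\mathfrak n$ in at most half its dimension [J2, 10.11]. Hence
$$\operatorname{Ext}^*(Z(\gamma),L)\ \text{ has Krull dimension at most }N-N_\mu.\tag{2.2}$$
This dimension depends only on the dimensions of the groups $\operatorname{Ext}^n$.

### Elementary lemmas

**Lemma 1.** *Over a non-negatively graded block, every $X$-graded projective $P$ has a compatible grading generated in degree $0$. If $P'\to P\to Y\to0$ is a projective presentation in $\mathcal C$ with $\operatorname{Hom}_{\mathcal C}(P',Y)=0$, then $Y$ is a graded quotient of $P$.*

*Proof.* For a graded block $\mathfrak a$ we have $P\cong\mathfrak a\otimes_{\mathfrak a_0}(P/\mathfrak a_{>0}P)$. The kernel of $P\to Y$ is the sum of the images of all maps $P'\to P$ in $\mathcal C$. It is therefore the sum of the images of the homogeneous ones. ∎

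The module $Z(\gamma)$ has such a presentation, with $P=P(\gamma)$ and $P'$ a sum of modules $P(\nu)$ with $\nu>\gamma$. So it is graded and generated in degree $0$. The module $Z'(\gamma)$ is the linear dual of a right baby Verma module, so it is graded in degrees $\le0$. Lattices in simple $u_{\mathbb K}$-modules are killed by the positive part, and we place them in degree $0$.

Over a Koszul algebra, if $Y$ is generated in degree $0$, $L$ is simple and $(Y,L)$ is pure, then
$$\operatorname{Ext}^n(Y/Y_{\ge1},L)\to\operatorname{Ext}^n(Y,L)\ \text{ is onto},\tag{2.3}$$
because $\operatorname{ext}^n(Y_{\ge1},L\langle n\rangle)=0$.

**Lemma 2.** *Let $Y,Y'$ be graded lattices over a graded $\mathcal O$-order. If $\operatorname{Ext}^*(Y_k,Y'_k)$ is concentrated in even degrees, or in odd degrees, then $\operatorname{ext}^n(Y_{\mathbb F},Y'_{\mathbb F}\langle r\rangle)$ has the same dimension for $\mathbb F=k$ and $\mathbb F=\mathbb K$.*

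*Proof.* Both groups are computed from one complex of finite free $\mathcal O$-modules. Torsion in its cohomology would give nonzero classes modulo $\pi$ in two consecutive degrees. ∎

**Lemma 3.** *Let $Y,Y'\in\mathcal C_{\mathbb F}$.*

(a) *If $\operatorname{Ext}^n_{\mathcal C}(Y,Y')\ne0$, there are $\nu$ and $i+j=n$ with $\operatorname{Ext}^i_{\mathcal C}(Y,Z'(\nu))\ne0$ and $\operatorname{Ext}^j_{\mathcal C}(Z(\nu),Y')\ne0$. The same holds for $G$-modules, with $\nabla,\Delta$ in place of $Z',Z$.*

(b) *For each $\nu$, let $A_\nu\subset\operatorname{Ext}^*_{\mathcal C}(Y,L(\nu))$ and $B_\nu\subset\operatorname{Ext}^*_{\mathcal C}(L(\nu),Y')$ be graded subspaces mapping onto $\operatorname{Ext}^*_{\mathcal C}(Y,Z'(\nu))$ and $\operatorname{Ext}^*_{\mathcal C}(Z(\nu),Y')$. Then the Yoneda products $B_\nu A_\nu$ span $\operatorname{Ext}^*_{\mathcal C}(Y,Y')$.*

*Proof.* For a projective $P$, let $F_dP$ be the submodule generated by the weight spaces of height $\langle\nu,2\rho^\vee\rangle\ge d$. Naturally in $P$,
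$$F_dP/F_{d+1}P\cong\bigoplus_{\nu\text{ of height }d}Z(\nu)\otimes\operatorname{Hom}_{\mathcal C}(P,Z'(\nu))^* .$$
Take a projective resolution $P^\bullet$ of $Y$ and an injective resolution $I^\bullet$ of $Y'$. The subcomplexes $\operatorname{Hom}_{\mathcal C}(P^\bullet/F_{d+1}P^\bullet,I^\bullet)$ filter $\operatorname{Hom}_{\mathcal C}(P^\bullet,I^\bullet)$, and the filtration is finite in each degree. Its $d$th quotient has cohomology
$$\bigoplus_{\nu\text{ of height }d}\operatorname{Ext}^*_{\mathcal C}(Y,Z'(\nu))\otimes\operatorname{Ext}^*_{\mathcal C}(Z(\nu),Y').$$
This gives (a). For $G$, argue in the same way in a finite truncation of its module category.

For $a\in A_\nu$ and $b\in B_\nu$, the product $ba$ is represented by a composite $P^{-i}\to L(\nu)\to I^j$. This lies in the $d$th step, where $d$ is the height of $\nu$. Its class in the $d$th quotient is, up to sign, the tensor product of the images of $a$ and $b$. So any cocycle can be moved down the filtration by subtracting such products and a coboundary. This gives (b). ∎

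## 3. A singular block as a ring of invariants

Let $\mathbb K[\mathbb Z\Phi]$ have basis $t^\beta$, and let $\mathcal H$ be the $\mathcal O$-subalgebra generated by all $t^\beta$ and $(t^\beta-1)/\pi$. Normalize the inner product so that short roots have square length $2$.

For $f\in\mathbb K[\mathbb Z\Phi]^W$, the De Concini–Kac algebra at $\zeta$ has a central element $z_f$ whose Harish-Chandra projection is obtained from $f$ by $t^\beta\mapsto\zeta^{2(\rho,\beta)}K_{2\beta}$. The map $f\mapsto z_f$ is a homomorphism. When $f$ has integer coefficients, $z_f$ is the specialization of the analogous element at a generic parameter $v$ [DKP, §6].

**Lemma 4.** *If $f\in\mathcal H^W$, the image of $z_f$ in $u_{\mathbb K}$ lies in $u_{\mathcal O}$.*

*Proof.* The quotient of the De Concini–Kac algebra by the $p$th powers of the root vectors has a triangular decomposition [AJS, 1.3]. It has the $\mathcal O$-form
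$$\mathbf u=u^-_{\mathcal O}\otimes\mathcal O[K_\beta,(K_\beta-1)/\pi]\otimes u^+_{\mathcal O},$$
which maps into $u_{\mathcal O}$. The algebras $u^\pm_{\mathcal O}$ are generated by the simple root vectors. The commutation rules for these show that $\mathbf u$ is a subalgebra and that $\mathbf u/\pi\mathbf u=U(\mathfrak g)/(e_\alpha^p:\alpha\in\Phi)$, where $\mathfrak g=\operatorname{Lie}G$.

Choose the least $j\ge0$ with $\pi^jz_f\in\mathbf u$, and suppose $j>0$. The reduction $\bar z$ of $\pi^jz_f$ is nonzero and central. Its Harish-Chandra projection is zero, because that of $z_f$ is integral. So $\bar z$ kills every highest weight module.

The algebra $\mathbf u/\pi\mathbf u$ is free over the central polynomial ring $k[h_i^p-h_i]$. Its general fibre is a reduced enveloping algebra with regular semisimple $p$-character. Such a fibre is semisimple, and its simple modules are baby Verma modules [FP]. Hence $\bar z=0$, a contradiction. ∎

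Let $S$ be the completed symmetric algebra of $\mathcal O\otimes\mathbb Z\Phi$. Write $\xi_\beta\in S$ for the linear element given by $\beta$, and $\mathfrak m$ for the ideal of series with zero constant term. Since $\pi^{n-1}/n!\in\mathcal O$ for $n\geq 1$, each $\gamma\in X$ gives a homomorphism
$$\iota_\gamma:\mathcal H\to S,\qquad t^\beta\mapsto\zeta^{2(\gamma+\rho,\beta)}\exp(\pi\xi_\beta).$$
We have $\iota_{w\cdot\gamma+p\nu}(wf)=w\,\iota_\gamma(f)$ for $w\in W$ and $\nu\in X$.

The ring $\mathcal H$ is a localization of the polynomial ring in the elements $(t^{\alpha}-1)/\pi$ with $\alpha$ simple. These map to $2(\gamma+\rho,\alpha)+\xi_\alpha$ modulo $(\pi)+\mathfrak m^2$. So $\iota_\gamma$ identifies $S$ with the completion of $\mathcal H$ at a maximal ideal, and these maximal ideals are indexed by $X/pX$.

The completion of $\mathcal H^W$ along these ideals is therefore $\prod S^{W_\mu}$, with one factor for each $\widetilde W$-orbit in $X$. By Lemma 4 and completeness of $u_{\mathcal O}$, the ring $S^{W_\mu}$ maps to the weight-zero centre of $\mathfrak a^\mu_{\mathcal O}$, and $z_f$ acts there as $\iota_\mu(f)$. The ideal $\mathfrak m^{W_\mu}$ kills the baby Verma modules. In particular, $S$ acts centrally on $\mathfrak a^0_{\mathcal O}$.

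**Proposition 5.** *Put $\mathfrak a=\mathfrak a^\mu_{\mathcal O}$ and $\mathcal E=\operatorname{End}(\mathcal T^*\mathfrak a)^{\rm op}$.*

(a) *The functor $\mathcal T^*$ and the action of $S$ give an isomorphism $S\otimes_{S^{W_\mu}}\mathfrak a\cong\mathcal E$. Hence $W_\mu$ acts on $\mathcal E$, preserving weights, and $\mathcal E^{W_\mu}=\mathfrak a$.*

(b) *For $\gamma\in\widetilde W\cdot\mu$, the action of $S$ identifies $\operatorname{End}_{\mathcal C}(\mathcal T^*Z_{\mathbb K}(\gamma))$ with the coinvariant algebra $\mathbb K\otimes S/S\mathfrak m^{W_\mu}$.*

*Proof.* Put
$$D_\gamma=\prod_{\alpha>0}\pi^{-1}\Big(\zeta^{(\gamma+\rho,\alpha)}e^{\pi\xi_\alpha/2}-\zeta^{-(\gamma+\rho,\alpha)}e^{-\pi\xi_\alpha/2}\Big)\in S .$$
Then $D_{w\cdot\gamma+p\nu}=\det(w)\,wD_\gamma$. The element $D_0$ is a unit. The element $D_\mu$ is a unit times the product of the $\xi_\alpha$ over the positive roots of $W_\mu$. Define
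$$\tau:S\to S^{W_\mu},\qquad \tau(g)=D_\mu^{-1}\sum_{x\in W_\mu}\det(x)\,x(D_0g).$$
Up to units this is the top Demazure operator of $W_\mu$. Since $|W_\mu|$ is invertible, [De] shows that $S$ is free of rank $|W_\mu|$ over $S^{W_\mu}$ and that the pairing $\tau(gg')$ is perfect. Choose dual bases $(g_i)$ and $(g_i^*)$.

Since $\mathcal T^*Y$ is a summand of $V\otimes Y$, the partial quantum trace over $V$ gives a map $\operatorname{tr}:\operatorname{End}(\mathcal T^*Y)\to\operatorname{End}(Y)$, defined over $\mathcal O$. We claim that
$$\operatorname{tr}(g\cdot\mathcal T^*\phi)=\tau(g)\,\phi\qquad(g\in S,\ \phi\in\operatorname{End}Y).\tag{3.1}$$
By naturality of the trace we may take $\phi=1$.

First work at generic $v$, with $f\in\mathbb Z[\mathbb Z\Phi]^W$. Write $f(\gamma)$ for the value of $f$ at $t^\beta=v^{2(\gamma+\rho,\beta)}$, and put $d(\gamma)=\prod_{\alpha>0}(v^{(\gamma+\rho,\alpha)}-v^{-(\gamma+\rho,\alpha)})$. The partial trace over $V$ of the coproduct of $z_f$ is central. By the quantum Weyl dimension formula, it acts on a Weyl module with highest weight $\gamma$ far from the walls by
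$$d(\gamma)^{-1}\sum_\nu\dim V_\nu\; d(\gamma+\nu)f(\gamma+\nu).$$
The sum is anti-invariant, so this expression is $f'(\gamma)$ for some $f'\in\mathbb Z[v^{\pm1}][\mathbb Z\Phi]^W$. Thus the partial trace is $z_{f'}$.

Now specialize $v$ to $\zeta$ and extend linearly. For $f\in\mathcal H^W$, the partial trace of the action of $z_f$ on $V\otimes Y$ is the action on $Y$ of
$$\iota_\mu(f')=D_\mu^{-1}\sum_\nu\dim V_\nu\;D_{\mu+\nu}\,\iota_{\mu+\nu}(f).$$
This element of $S[1/\pi]$ lies in $S$, because $\pi\nmid D_\mu$. It depends continuously on $f$, because the order function of the regular local ring $S$ is additive.

Let $f$ converge to the element of the completion with component $g$ at the orbit of $0$ and component $0$ elsewhere. By (T), the displayed expression converges to $\tau(g)$. This proves (3.1).

Consider the maps
$$\bigoplus_i\operatorname{End}(Y)\to\operatorname{End}(\mathcal T^*Y)\to\bigoplus_i\operatorname{End}(Y),\qquad(\phi_i)\mapsto\sum_i g_i\,\mathcal T^*\phi_i,\qquad b\mapsto(\operatorname{tr}(g_i^*b))_i .$$
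Their composite is the identity, by (3.1). For $Y=\mathfrak a$, the middle term is $\mathcal T\mathcal T^*\mathfrak a$, a lattice of rank $|W_\mu|\operatorname{rk}\mathfrak a$ by (T). So both maps are bijective.

For $c\in S^{W_\mu}$, the endomorphisms $c\cdot\mathcal T^*1$ and $\mathcal T^*c$ have the same image under the second map, so they are equal. This gives the isomorphism in (a). The assertion about invariants follows by averaging over $W_\mu$.

For $Y=Z_{\mathbb K}(\gamma)$, it follows that $\mathfrak m^{W_\mu}$ kills $\mathcal T^*Y$ and that the $g_i$ act by linearly independent endomorphisms. Adjunction and (T) give $\dim\operatorname{End}_{\mathcal C}(\mathcal T^*Y)\le|W_\mu|$. This proves (b). ∎

## 4. A degree bound involving one simple module

Work in the bounded derived category of graded $\mathfrak a^0_{\mathbb F}$-modules. Say that a morphism $Y\to Y'\langle r\rangle[n]$ has **defect** $r-n$. Thus $\operatorname{Ext}^*(Y,Y')$ is graded by defect, and purity means that only defect $0$ occurs.

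**Lemma 6.** *Let $L$ be a simple module and $M$ a graded module. Assume that:*

1. *$\operatorname{Ext}^2(L,L)$ is concentrated in defect $0$;*
2. *the projective cover of $L$ has socle $L\langle d\rangle$;*
3. *$\operatorname{Ext}^*(M,L)$ has Krull dimension at most $c$;*
4. *all defects in $\operatorname{Ext}^*(L,M)$ are at least $-m$.*

*Then all defects in $\operatorname{Ext}^*(M,L)$ are at most $m+c-d$.*

*Proof.* Let $\delta$ be a defect occurring in $\operatorname{Ext}^*(M,L)$.

*Step 1: reduction to finite dimension.* By Noether normalization, choose $\theta_1,\dots,\theta_c\in H^2$ such that $\operatorname{Ext}^*(M,L)$ is finite over $\mathbb F[\theta_1,\dots,\theta_c]$. Let $\theta_i'$ be the defect-$0$ component of the Hochschild class of $\theta_i$. It gives natural morphisms $Y\to Y\langle2\rangle[2]$. By (1), $\theta_i'$ and $\theta_i$ agree on $L$, so they act identically on every $\operatorname{Ext}^*(Y,L)$.

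Put $Y_0=M$, and form triangles
$$Y_i\to Y_{i-1}\xrightarrow{\ \theta_i'\ }Y_{i-1}\langle2\rangle[2]\to .$$
Write $E_i=\operatorname{Ext}^*(Y_i,L)$. We obtain exact sequences of $H$-modules
$$0\to E_{i-1}/\theta_iE_{i-1}\to E_i\to\ker(\theta_i|E_{i-1})\to0,\tag{4.1}$$
in which the first map preserves defect.

Inductively, $E_i$ is finite over $\mathbb F[\theta_{i+1},\dots,\theta_c]$. The defect $\delta$ still occurs in $E_i$, since a class of defect $\delta$ and least cohomological degree in $E_{i-1}$ is not divisible by $\theta_i$. The triangles also show that each step lowers the least defect in $\operatorname{Ext}^*(L,-)$ by at most one.

So, for $Y=Y_c$, the space $\operatorname{Ext}^*(Y,L)$ is finite-dimensional and contains defect $\delta$, while all defects in $\operatorname{Ext}^*(L,Y)$ are at least $-m-c$.

*Step 2: vanishing of Tate cohomology.* Take minimal graded resolutions $P^\bullet\to Y\to I^\bullet$ by projectives and injectives. The cone $Q^\bullet$ of $P^\bullet\to I^\bullet$ is an acyclic complex of projective-injective modules. So $\widehat H^*(Y')=H^*\operatorname{Hom}^\bullet(Y',Q^\bullet)$ is a cohomological functor on the ungraded bounded derived category, and it vanishes on perfect complexes.

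The projective cover of $L$ occurs only finitely often in $P^\bullet$. Since heads and socles of projectives agree, $\widehat H^n(L)=0$ for $n\ll0$. We claim that $\widehat H^*(L)=0$.

Suppose not. If $\widehat H^*(Y')$ is nonzero and bounded below, and $Y''\to Y'\to Y'[2]\to$ is a triangle, then $\widehat H^*(Y'')$ is also nonzero and bounded below: the lowest group of $\widehat H^*(Y')$ injects into it. Starting with $L$, form such triangles successively for all elements of a basis of $H^2$. By (H) and the ungraded form of (4.1), the resulting object has finite-dimensional $\operatorname{Ext}^*$ into every simple module. It is therefore perfect, a contradiction.

*Step 3: comparison of head and socle.* By Step 2, $\operatorname{Hom}(L,P^\bullet)$ computes $\operatorname{Ext}^*(L,Y)$. Its differential is zero, because radical maps between injective modules kill socles.

Since $\delta$ occurs in $\operatorname{Ext}^*(Y,L)$, some $P^{-n}$ has $L\langle n+\delta\rangle$ in its head. By (2), it has $L\langle n+\delta+d\rangle$ in its socle. This gives a nonzero class of defect $-\delta-d$ in $\operatorname{Ext}^*(L,Y)$. Hence $-\delta-d\ge-m-c$. ∎

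## 5. Extensions with singular baby Verma modules

Say that $Y\in\mathcal C_k$ **has parity** $\epsilon\in\mathbb Z/2$ if, for all $\gamma$,
$$\operatorname{Ext}^n_{\mathcal C}(Y,Z'(\gamma))\neq0\ \Longrightarrow\ n\equiv\epsilon+\ell(\gamma)\pmod 2 .$$
For simple $Y$, duality gives the same condition on $\operatorname{Ext}^n_{\mathcal C}(Z(\gamma),Y)$.

**Lemma 7.** *Let $L,L'\in\mathcal C_k$ be simple modules, each having a parity. Then each of*
$$\operatorname{Ext}^*(L,L'),\qquad\operatorname{Ext}^*(Z(\gamma),L),\qquad\operatorname{Ext}^*(L,Z'(\gamma)),\qquad\operatorname{Ext}^*(L,Z(\gamma))$$
*is concentrated in even degrees or in odd degrees.*

*Proof.* In (2.1), only the $\nu$ in one coset of $\mathbb Z\Phi$ contribute. The corresponding modules $L\otimes p\nu$ all have the same parity. This and Lemma 3(a) settle the first three spaces.

Twisting by a representative of the longest element of $W$ fixes each simple $G_1$-module and turns $Z(\gamma)$ into some $Z'(\gamma')$ [J, II.9.3]. This settles the fourth. ∎

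Fix $\mu$ and a minimal $y$. Put $\gamma=y\cdot\mu$ and $M=\mathcal T^*Z_{\mathcal O}(\gamma)$.

**Lemma 8.** *The lattice $M$ is graded and generated in degree $0$. It has a graded filtration $M=M^0\supset M^1\supset\cdots$ with*
$$M^i/M^{i+1}\cong\bigoplus_{x\in W_\mu,\ |x|=i}Z_{yx}\langle i\rangle .$$
*Over $\mathbb K$, the algebra $\Lambda=\operatorname{End}_{\mathcal C}(M)=\operatorname{Hom}_{\mathcal C}(P_y,M)$ lives in even degrees, and $\Lambda_{\ge2i}=\mathfrak m^i\Lambda$.*

*Proof.* Apply $\mathcal T^*$ to the presentation $P'\to P(\gamma)\to Z(\gamma)$ given after Lemma 1. The module $\mathcal TM$ is filtered by copies of $Z(\gamma)$, so $\operatorname{Hom}_{\mathcal C}(\mathcal T^*P',M)=0$. By Lemma 1, $M$ is a graded quotient of $P_y$. The same argument over $\mathbb K$ shows that $M_{\mathbb K}$ has simple head and that $\operatorname{End}_{\mathcal C}(M)=\operatorname{Hom}_{\mathcal C}(P_y,M)$.

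Let $M^i$ be the sum of the images of all maps $P_w\to M$ in $\mathcal C$ with $\ell(w)\ge\ell(y)+i$. It is a graded submodule. By (T) and strong linkage, $M^i/M^{i+1}$ is the direct sum of the $Z_{yx}$ with $|x|=i$. Each summand is the sum of the images of $P_{yx}$, so it is graded. It is therefore $Z_{yx}\langle j_x\rangle$ for some $j_x\ge0$.

We compute $j_x$ over $\mathbb K$. The module $Z_{yx}\langle j_x\rangle$ is a section of a $Z$-filtration of $P_y$, so $j_x\le|x|$ by (R3). By (T), $[Z_{yx}:L_y]=1$. By (R3), this factor lies in degree $j_x$ of $Z_{yx}$. So $\Lambda$ has Hilbert series $\sum_xq^{2j_x}$. Also $\Lambda_0=\mathbb K$, since $M_{\mathbb K}$ has simple head.

By Proposition 5(b), $\Lambda$ is the coinvariant algebra, so $\dim\mathfrak m^i\Lambda=\#\{x:|x|\ge i\}$. Since $\mathfrak m^i\Lambda\subset\Lambda_{\ge2i}$, we get
$$\#\{x:|x|\ge i\}\le\dim\Lambda_{\ge2i}=\#\{x:j_x\ge i\}\le\#\{x:|x|\ge i\}.$$
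Equality for all $i$ gives $j_x=|x|$ and $\Lambda_{\ge2i}=\mathfrak m^i\Lambda$. ∎

**Proposition 9.** *Let $L=L_w$ over $\mathbb F$. If $\mathbb F=k$, assume that $L$ has a parity and is the reduction of a lattice in $L_{\mathbb K}(w\cdot0)$. Then $(M_{\mathbb F},L)$ is pure, and the filtration of Lemma 8 gives exact sequences*
$$0\to\bigoplus_{|x|=N_\mu}\operatorname{Ext}^{n-N_\mu}(Z_{yx},L)\to\cdots\to\bigoplus_{|x|=1}\operatorname{Ext}^{n-1}(Z_{yx},L)\to\operatorname{Ext}^n(Z_y,L)\to\operatorname{Ext}^n(Z(\gamma),\mathcal TL)\to0\tag{5.1}$$
*whose maps preserve weights. In particular, over $k$, the module $\mathcal TL$ has the same parity as $L$.*

*Proof.* Over $\mathbb K$, Koszulity, (R1) and (R2) give three facts:

- The pairs $(L,L)$ and $(Z_{w'},L)$ are pure.
- All defects in $\operatorname{Ext}^*(L,Z_{w'})$ are at least $-N$.
- Every copy of $L$ in the socle of a projective generated in degree $0$ lies in degree $2N$.

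Lemma 2 transfers these facts to $k$. Its hypothesis holds by Lemma 7 for the first two, and because projectives are injective for the third.

By Lemma 8, all defects in $\operatorname{Ext}^*(L,M_{\mathbb F})$ are at least $-N-N_\mu$. By (2.2), $\operatorname{Ext}^*(M_{\mathbb F},L)=\operatorname{Ext}^*(Z(\gamma),\mathcal TL)$ has Krull dimension at most $N-N_\mu$. Lemma 6 bounds its defects above by
$$(N+N_\mu)+(N-N_\mu)-2N=0 .$$

Consider the spectral sequence of the filtration $M^\bullet$. Its $i$th column $\operatorname{Ext}^*(M^i/M^{i+1},L)$ is concentrated in defect $i$. Every differential lowers the defect by exactly one, so only the first differential can be nonzero. Its homology in column $i$ is thus the defect-$i$ part of $\operatorname{Ext}^*(M_{\mathbb F},L)$, which vanishes for $i>0$. This proves purity and (5.1).

The assertion about parity follows from the last surjection in (5.1), since $\ell(\gamma)=\ell(y)$. ∎

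## 6. Proof of Theorem A

Fix $\mu$. In Steps 1–3 we work over $\mathbb K$.

**Step 1: $\mathcal T$ is surjective on extension groups between simple modules.** Let $y$ be minimal and $\gamma=y\cdot\mu$. By Proposition 9, (2.3) and adjunction, the composite
$$\operatorname{Ext}^n(L_y,L)\xrightarrow{\ \mathcal T\ }\operatorname{Ext}^n(L(\gamma),\mathcal TL)\to\operatorname{Ext}^n(Z(\gamma),\mathcal TL)\tag{6.1}$$
is onto for every simple $L$. The dual statement holds for $Z'(\gamma)$.

Apply Lemma 3(b), taking for $A_\nu$ and $B_\nu$ the images of $\mathcal T$. Since $\mathcal T$ preserves Yoneda products, the map $\operatorname{Ext}^*(L,L')\to\operatorname{Ext}^*(\mathcal TL,\mathcal TL')$ is onto. The principal block is Koszul. Hence, for $n\ge1$, every class in $\operatorname{Ext}^n$ between simple $\mathfrak a^\mu$-modules is a sum of products of $n$ classes of degree one.

**Step 2: the first two terms of a filtration.** Let $\mathfrak a\subset\mathcal E$ be as in Proposition 5. Grade the projective lattice $P=\mathcal T^*\mathfrak a$ as in Lemma 1. This makes $\mathcal E$ non-negatively graded over $\mathcal O$, compatibly with weights. The functor $\mathcal T$ is $\operatorname{Hom}(P,-)$ followed by restriction from $\mathcal E$ to $\mathfrak a$.

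Over $\mathbb K$, the ideal $J=\mathcal E_{\ge1}$ is the radical of $\mathcal E$. Put $\mathfrak r=\operatorname{rad}\mathfrak a$. We claim that
$$\mathfrak a\cap\mathcal E_{\ge1}=\mathfrak r,\qquad\mathfrak a\cap\mathcal E_{\ge2}=\mathfrak r^2,\qquad\mathcal E_{\ge2}=\mathfrak r^2+\mathfrak m\mathcal E.\tag{6.2}$$

The first equality holds because $\mathfrak a\cap J$ and $\mathfrak r\mathcal E$ are nilpotent ideals of $\mathfrak a$ and $\mathcal E$ respectively. It gives $\mathfrak r^2\subset\mathcal E_{\ge2}$.

By Step 1, every $\mathfrak a$-module of length two is $\operatorname{Hom}(P,Y)$ for some $Y$ of length two. It is killed by $\mathcal E_{\ge2}$, which maps $P$ into $\operatorname{rad}^2P$. An element of $\mathfrak a$ that kills all modules of length two lies in $\mathfrak r^2$. This proves the second equality.

An element of $\mathfrak m$ acts on each $P_y$ by a nilpotent endomorphism in $\mathcal C$. Its image lies in $\operatorname{rad}^2P_y$, because $\operatorname{Ext}^1_{\mathcal C}(L_y,L_y)=0$. Thus $\mathfrak m\mathcal E\subset\mathcal E_{\ge2}$. Since $\mathcal E=\mathfrak a+\mathfrak m\mathcal E$, the third equality follows.

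**Step 3: $\mathcal E$ is generated in degrees at most $2$.** Suppose not. Then $J/J^2$ is nonzero in some degree $r\ge3$. So, for some minimal $y$, the indecomposable projective $\mathcal E$-module $\mathcal TP_y$ has a quotient $Y$ of length two, graded by degree and weight, with socle in degree $r$.

We have $\mathcal E_{\ge2}Y\ne0$ and $J^2Y=0$. By (6.2), $\mathfrak mY\ne0$. Since $\mathfrak m$ is central of weight zero, both composition factors of $Y$ are $\mathcal TL_y$ as $X$-graded modules.

Let $M=\mathcal T^*Z(y\cdot\mu)$. By the proof of Lemma 8, $\mathcal TM$ is the quotient of $\mathcal TP_y$ by images of projectives $\mathcal TP_{y'}$ with $y'\ne y$ minimal. So $Y$ is a quotient of $\mathcal TM$.

Taking weight-preserving $\mathcal E$-maps from $\mathcal TP_y$ now gives a graded quotient of $\Lambda=\operatorname{Hom}_{\mathcal C}(P_y,M)$ that is killed by $\mathfrak m^2$ and is nonzero in degree $r$. This contradicts $\Lambda_{\ge3}=\mathfrak m^2\Lambda$.

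**Step 4: an invariant integral grading.** Over $\mathbb K$, the group $W_\mu$ preserves $J$, and it preserves $\mathcal E_{\ge2}$ by (6.2). By Step 3, for $n\ge3$,
$$\mathcal E_{\ge n}=J\mathcal E_{\ge n-1}+\mathcal E_{\ge2}\mathcal E_{\ge n-2}.$$
So $W_\mu$ preserves the whole filtration. By intersection with the lattice, the same is true over $\mathcal O$, where we now work.

Let $\mathcal S$ be the set of algebra gradings of $\mathcal E$ that are compatible with weights and split this filtration. It is nonempty, and $W_\mu$ acts on it. For $i\ge1$, let $\mathcal U_i$ be the group of weight-preserving algebra automorphisms $g$ with $(g-1)\mathcal E_{\ge n}\subset\mathcal E_{\ge n+i}$ for all $n$. The group $\mathcal U_1$ acts simply transitively on $\mathcal S$, and $\mathcal U_i=1$ for large $i$.

The map $g\mapsto g-1$ embeds $\mathcal U_i/\mathcal U_{i+1}$ in the additive group of degree-$i$ endomorphisms of $\operatorname{gr}\mathcal E$. Conjugation by the grading automorphism attached to $a\in\mathcal O^\times$ acts on the image as multiplication by $a^i$. Taking $a=|W_\mu|^{-1}$ shows that $\mathcal U_i/\mathcal U_{i+1}$ is a $\mathbb Z[1/|W_\mu|]$-module.

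Suppose $W_\mu$ fixes a point of $\mathcal U_i\backslash\mathcal S$. It then acts affinely on the fibre above that point in $\mathcal U_{i+1}\backslash\mathcal S$, and it fixes the barycentre of an orbit. By induction, $W_\mu$ fixes an element of $\mathcal S$.

This grading restricts to a non-negative grading on $\mathfrak a=\mathcal E^{W_\mu}$, compatible with weights, such that $\mathfrak a_{\ge n}=\mathfrak a\cap\mathcal E_{\ge n}$.

**Step 5: conclusion.** Over $\mathbb K$, (6.2) gives $\mathfrak a_{\ge1}=\mathfrak r$ and $\mathfrak a_{\ge2}=\mathfrak r^2$. So $\mathfrak a_0$ is semisimple, and $\operatorname{Ext}^1$ between simple modules has defect $0$. By Step 1, so does every $\operatorname{Ext}^n$. Thus $\mathfrak a_{\mathbb K}$ is Koszul.

Use this construction on each singular block, and keep the grading (R) on the regular blocks. Lemma 1 grades all $Z_{\mathcal O}(\gamma)$ and $Z'_{\mathcal O}(\gamma)$. The second map in (6.1) is onto and preserves degrees, so $(Z_{\mathbb K}(\gamma),L)$ is pure for every simple $L$. The dual surjection treats $Z'_{\mathbb K}(\gamma)$. ∎

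## 7. Proof of Theorem B

### Crossing one wall

Let $s$ be the reflection in a wall of $C$, and choose $\mu$ with $W_\mu=\{1,s\}$ [J, II.6.3]. Put $\Theta=\mathcal T^*\mathcal T$. Let $w$ be minimal and let $L=L_w$ over $\mathbb F$.

By adjunction, $\Theta L$ has simple head and receives a nonzero map from $Z_{ws}$. It is a quotient of $\Theta Z_w$, so its highest weight is $ws\cdot0$, with multiplicity one. The unit $\eta:L\to\Theta L$ is injective and the counit $\varepsilon:\Theta L\to L$ is surjective. Their composite is zero, since otherwise $L$ would be a proper summand of $\Theta L$. Put
$$\beta L=\ker\varepsilon/\operatorname{im}\eta .$$
Over $k$, write $E^n(Y,w')=\operatorname{Ext}^n(Y,Z'_{w'})$.

**Lemma 10.** *Suppose that $L=L_w$ has parity $\epsilon$ over $k$. For every minimal $y$ there are weight-preserving exact sequences*
$$\begin{aligned}0&\to E^{n-1}(L,y)\to E^n(\beta L,y)\to E^n(L,ys)\to0,\\ 0&\to E^n(L,y)\to E^n(\beta L,ys)\to E^{n+1}(L,ys)\to0.\end{aligned}\tag{7.1}$$
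*Hence $\beta L$ has parity $\epsilon+1$.*

*Proof.* By (T), the unit and counit give an exact sequence
$$0\to Z'_y\to\Theta Z'_y\cong\Theta Z'_{ys}\to Z'_{ys}\to0.$$
Adjunction identifies the map $R\operatorname{Hom}(L,Z'_y)\to R\operatorname{Hom}(\Theta L,Z'_y)$ induced by $\varepsilon$ with the map induced by $Z'_y\to\Theta Z'_y$. Comparing cones gives $E^n(\ker\varepsilon,y)\cong E^n(L,ys)$. In the same way, $E^n(\operatorname{coker}\eta,ys)\cong E^n(L,y)$.

Substitute these isomorphisms into the long exact sequences of
$$0\to L\to\ker\varepsilon\to\beta L\to0,\qquad0\to\beta L\to\operatorname{coker}\eta\to L\to0 .$$
The resulting maps $E^m(L,ys)\to E^m(L,y)$ vanish on every weight space, by parity. This gives (7.1). ∎

The next lemma is the reason that one gallery suffices. It assumes nothing about the other composition factors of $\beta L$.

**Lemma 11.** *Suppose that $w\cdot0$ and $ws\cdot0$ are restricted and satisfy the LCF. Then $L_{ws}$ is a direct summand of $\beta L_w$ as a $G$-module.*

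*Proof.* First work over $\mathbb K$. Since $\mathcal TL_{ws}=0$, we have $\operatorname{Ext}^*(\Theta Y,L_{ws})=0$ for all $Y$. Hence
$$\operatorname{Hom}_{\mathcal C}(\ker\varepsilon,L_{ws})\cong\operatorname{Ext}^1_{\mathcal C}(L_w,L_{ws}),\qquad\operatorname{Ext}^1_{\mathcal C}(Z_w,L_{ws})\cong\operatorname{Hom}_{\mathcal C}(Z_{ws},L_{ws})\ne0 .$$
The first extension group maps onto the second, by (R1) and (2.3). So $L_{ws}$ is a quotient of $\beta L_w$, and dually a submodule. It has multiplicity one, so it is a summand.

Take a lattice $\widetilde L$ in $L_{\mathbb K}(w\cdot0)$. Its reduction is simple. The unit and counit for $\widetilde L$ are therefore injective and surjective modulo $\pi$. So $Y=\beta\widetilde L$ is a lattice whose two fibres are the modules $\beta L_w$ over $\mathbb K$ and $k$.

Let $Y'$ be the intersection of $Y$ with the summand $L_{\mathbb K}(ws\cdot0)$, and let $Y''$ be the projection of $Y$ to that summand. Then $Y'\subset Y''$, and both have the same highest weight space as $Y$. By the LCF, $Y''/\pi Y''$ is simple. By Nakayama's lemma, $Y''$ is generated by its highest weight space. So $Y'=Y''$, and $Y'$ is a summand of $Y$. Reducing modulo $\pi$ gives a splitting over $G_1$.

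The module $L(ws\cdot0)$ has multiplicity one in $\beta L_w$ even over $G_1$. Indeed, a $G$-composition factor $L(ws\cdot0+p\nu)$ with $\nu\ne0$ dominant is excluded by the highest weight. So the summand and its complement are determined by isotypic components of the $G_1$-socle and $G_1$-head. They are therefore $G$-stable. ∎

### Proof of (a)

Let $B$ be the negative Borel subgroup, and let $\mathfrak n$ be the Lie algebra of its unipotent radical. Let $x\in W$ have length $l$. By [J, II.12.12],
$$\operatorname{Ext}^n_{G_1}(k,Z'(x\cdot0+p\nu))^{[-1]}\cong\operatorname{Sym}^{(n-l)/2}(\mathfrak n^*)\otimes\nu,\tag{7.2}$$
where the right side is zero unless $n-l$ is even and non-negative. So the trivial module has parity $0$.

Let $\lambda$ be accessible through the gallery $w_0'\cdot C=C,\ w_1'\cdot C,\dots,w_m'\cdot C$, with $w_i'\in W_p$. Minimality of the gallery implies that all its alcoves are restricted and that each step crosses a wall upwards. By Lemmas 10 and 11 and induction, $L_{w_i'}$ has parity $i$.

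Write $w=w_m'$ and $\lambda=w\cdot\mu$ with $\mu\in\overline C$. Then $w$ is minimal for $\mu$, and $L_{\mathbb F}(\lambda)=\mathcal TL_w$ for both fields. Translating a lattice with simple reduction shows that $\lambda$ satisfies the LCF. Proposition 9 shows that
$$L(\lambda)\ \text{ has parity }\ \ell(\lambda).\tag{7.3}$$

The same holds for $\lambda'$. By Lemmas 7 and 2, the graded extension groups of the three pairs in (a) have the same dimensions over $k$ as over $\mathbb K$. Theorem A completes the proof. ∎

### Proof of (b)

Let $u_{k,0}$ be the degree-$0$ part of $u_k$. If $Y$ lives in degrees $\ge0$ and $Y'$ in degrees $\le0$, then
$$\operatorname{ext}^n_{u_k}(Y,Y')=\operatorname{Ext}^n_{u_{k,0}}(Y_0,Y'_0).\tag{7.4}$$
To see this, take the degree-$0$ part of a non-negatively graded projective resolution of $Y$.

Suppose $\lambda$ satisfies the LCF. The degree-$0$ parts of $Z_{\mathcal O}(\lambda)$ and $Z'_{\mathcal O}(\lambda)$ are lattices in $L_{\mathbb K}(\lambda)$, so both reduce to $L(\lambda)$. By (7.4),
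$$\operatorname{ext}^2(L(\lambda),L(\lambda))=\operatorname{ext}^2(Z_k(\lambda),Z'_k(\lambda))=0 .$$

Conversely, suppose this group vanishes. By (7.4), $\operatorname{Ext}^2_{u_{k,0}}(L(\lambda),L(\lambda))=0$. The obstructions to lifting $L(\lambda)$ to a module for $u_{\mathcal O,0}$, modulo successive powers of $\pi$, lie in this group. Since $\mathcal O$ is complete, $L(\lambda)$ lifts to a lattice $\widetilde L$ for $u_{\mathcal O,0}$, and hence for $u_{\mathcal O}$.

The module $\widetilde L_{\mathbb K}$ is simple, because its reduction is. A highest weight vector of $\widetilde L$ not divisible by $\pi$ reduces to a highest weight vector of $L(\lambda)$. So $\widetilde L_{\mathbb K}\cong L_{\mathbb K}(\lambda)$, and $\lambda$ satisfies the LCF. ∎

## 8. Proof of Theorem C

Call a finite-dimensional $B$-module $Y$ **good** if $R^i\operatorname{ind}_B^GY=0$ for $i>0$ and $\operatorname{ind}_B^GY$ has a good filtration. Good modules are closed under extensions, summands and cokernels of injections.

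Regard $Z'(\gamma)$ as the $G_1B$-module $\operatorname{ind}_B^{G_1B}\gamma$. For a $G$-module $Y$, the spaces $\operatorname{Ext}^n_{G_1}(Y,Z'(\gamma))$ are Frobenius twists of $B$-modules. In the next lemma and its proof we untwist them without comment.

**Lemma 12.** *If $\lambda$ is accessible and $\gamma$ is dominant, then $\operatorname{Ext}^n_{G_1}(L(\lambda),Z'(\gamma))$ is good.*

*Proof.* The translation functors and their adjunctions are defined for $G_1B$-modules. So the sequences (7.1) are $B$-equivariant when $L$ is restricted.

The tensor identity gives a $G_1B$-filtration of $\mathcal T^*Z'(y\cdot\mu)$ with sections $Z'_{yx}$. Strong linkage and the spectral sequence for $G_1\lhd G_1B$ show that $\operatorname{Ext}^1_{G_1B}(Z'_w,Z'_{w'})=0$ unless $\ell(w')<\ell(w)$. The filtration can therefore be ordered by length, with the sections of equal length forming a direct sum. It is then dual to the filtration of Lemma 8. So, for restricted $L$ as in Proposition 9, the dual of (5.1) is an exact sequence of $B$-modules
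$$0\to\bigoplus_{|x|=N_\mu}E^{n-N_\mu}(L,yx)\to\cdots\to E^n(L,y)\to\operatorname{Ext}^n_{G_1}(\mathcal TL,Z'(y\cdot\mu))\to0.\tag{8.1}$$

We show by induction along the gallery that $E^n(L_{w_i'},w)$ is good whenever $w\cdot0$ is dominant.

For the trivial module, use (7.2). If $x\cdot0+p\nu$ is dominant, then so is $\nu$, because $p>h$. For dominant $\nu$, the modules $\operatorname{Sym}^j(\mathfrak n^*)\otimes\nu$ are good by [KLT, Thms. 2 and 7].

For the inductive step, let $L=L_{w_i'}$ and $w_{i+1}'=w_i's$. Choose $\mu$ with $W_\mu=\{1,s\}$, and let $y$ be minimal. By Lemma 11 and (7.1), it suffices to show that $E^*(L,y)$ and $E^*(L,ys)$ are both good whenever one of $y\cdot0$, $ys\cdot0$ is dominant.

If $y\cdot0$ is dominant, so is $ys\cdot0$, and the induction hypothesis applies. The remaining case is that only $ys\cdot0$ is dominant. Then $\gamma'=y\cdot\mu$ satisfies $\langle\gamma',\alpha^\vee\rangle=-1$ for a simple root $\alpha$. Let $Q_\alpha\supset B$ be the corresponding minimal parabolic subgroup.

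The weight $\gamma'+p\rho$ is a Steinberg weight for the Levi factor of $Q_\alpha$. So $Z'(\gamma'+p\rho)$ is the restriction of the $G_1Q_\alpha$-module $\operatorname{ind}_{Q_\alpha}^{G_1Q_\alpha}\operatorname{ind}_B^{Q_\alpha}(\gamma'+p\rho)$. Thus the last term of (8.1) is a $Q_\alpha$-module tensored with $-\rho$, and $R\operatorname{ind}_B^G$ kills it. Since $N_\mu=1$, (8.1) gives
$$R\operatorname{ind}_B^GE^n(L,y)\cong R\operatorname{ind}_B^GE^{n-1}(L,ys).$$
So $E^n(L,y)$ is good, and the induction is complete.

Finally, write $L(\lambda)=\mathcal TL_{w_m'}$ as in §7, with $\mu$ now determined by $\lambda$. We may assume $\gamma=y\cdot\mu$ with $y$ minimal, since otherwise the extension group is zero. All alcoves around the dominant weight $\gamma$ are dominant. So (8.1) is a finite left resolution of the required module by good modules, and that module is good. ∎

**Proof of (a) and (b).** By Lemma 12, the Andersen–Jantzen spectral sequence [J, II.12.2] collapses to
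$$\operatorname{Ext}^n_{G_1}(L(\lambda),\nabla(\gamma))^{[-1]}\cong\operatorname{ind}_B^G\big(\operatorname{Ext}^n_{G_1}(L(\lambda),Z'(\gamma))^{[-1]}\big),$$
and this module has a good filtration. The spectral sequence for $G_1\lhd G$ then gives
$$\operatorname{Ext}^n_G(\Delta^p(\lambda+p\nu),\nabla(\gamma))\cong\operatorname{Hom}_B\big(\Delta(\nu),\operatorname{Ext}^n_{G_1}(L(\lambda),Z'(\gamma))^{[-1]}\big).$$
If this is nonzero, then $\operatorname{Ext}^n_{\mathcal C}(L(\lambda)\otimes p\nu',Z'(\gamma))\ne0$ for some $\nu'\in\nu+\mathbb Z\Phi$. By (7.3), we obtain the first implication below. The second follows from the first by duality and Lemma 3(a).
$$\begin{aligned}\operatorname{Ext}^n_G(\Delta^p(\sigma),\nabla(\gamma))\ne0&\ \Longrightarrow\ n\equiv\ell(\sigma)+\ell(\gamma)\pmod2,\\ \operatorname{Ext}^n_G(\Delta^p(\sigma),\nabla_p(\sigma'))\ne0&\ \Longrightarrow\ n\equiv\ell(\sigma)+\ell(\sigma')\pmod2.\end{aligned}\tag{8.2}$$

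Since $\lambda$ and $\lambda'$ satisfy the LCF, the quantum tensor product theorem shows that $\Delta^p(\sigma)$ and $\nabla_p(\sigma')$ are reductions of lattices in $L_\zeta(\sigma)$ and $L_\zeta(\sigma')$. A sufficiently large generalized $q$-Schur algebra is an $\mathcal O$-order whose two fibres compute the relevant extension groups over $U_\zeta$ and over $G$ [DS]. Lemma 2, with the trivial grading, now proves (b).

To finish (a), put $Y^j=\operatorname{Ext}^j_{G_1}(L(\lambda),L(\lambda'))^{[-1]}$. The weights of all the $Y^j$ lie in one coset of $\mathbb Z\Phi$. For $\nu$ in this coset, $\epsilon=\ell(\lambda+p\nu)+\ell(\lambda')$ is independent of $\nu$ modulo $2$. By (7.3) and Lemma 3(a), $Y^j=0$ unless $j\equiv\epsilon$. For dominant $\nu$ in the coset, consider the spectral sequence
$$E_2^{i,j}=\operatorname{Ext}^i_G(\Delta(\nu),Y^j)\ \Longrightarrow\ \operatorname{Ext}^{i+j}_G(\Delta^p(\lambda+p\nu),L(\lambda')).$$

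Suppose some $Y^j$ has no good filtration, and take $j$ least. Then $E_2^{1,j}\ne0$ for some $\nu$. By the choice of $j$, no nonzero differential enters or leaves this position. So the abutment is nonzero in degree $j+1\not\equiv\epsilon$, contradicting (8.2). ∎

**Proof of (c).** Stability of $\Gamma$ means that it contains the restricted part of each of its weights. These restricted parts are accessible, and $\Delta^{\rm red}=\Delta^p$ and $\nabla_{\rm red}=\nabla_p$ on $\Gamma$. We must show, for $\sigma,\sigma'\in\Gamma$, that the pairs
$$(\Delta^{\rm red}(\sigma),\nabla_{\rm red}(\sigma')),\qquad(\widetilde{\rm gr}\Delta(\sigma),\nabla_{\rm red}(\sigma')),\qquad(\Delta^{\rm red}(\sigma),\nabla_{\widetilde{\rm gr}A_\Gamma}(\sigma'))$$
are pure over $\widetilde{\rm gr}A_\Gamma$. We quote three results, valid for odd $p\ge2h-2$ without the modular LCF.

1. The algebra $\widetilde{\rm gr}A_\Gamma$ is the reduction of a graded quasi-hereditary $\mathcal O$-order, and the displayed modules are reductions of graded lattices [PS2, §2.3].
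2. The generic fibre of that order is the radical-graded algebra $\operatorname{gr}A_{\zeta,\Gamma}$, which is standard Koszul [PS3, §8]. So the corresponding three pairs are pure over $\mathbb K$.
3. The ungraded extension groups of the displayed pairs equal the corresponding extension groups over $G$ [PS, Thm. 6.1].

By (3), (8.2) and duality, each of these total extension groups is concentrated in degrees of one parity. By (1), Lemma 2 applies, and it transfers the purity in (2) from $\mathbb K$ to $k$. ∎
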